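\documentclass{amsart}
\usepackage{amssymb,tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Rational growth is undecidable in powers of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duchin and Shapiro proved that the integer Heisenberg group $H$ has rational growth series for every finite generating set. We prove that in a fixed direct power $H^m$, no algorithm can tell which generating sets have rational growth, or whether two generating sets have the same growth function. Behind this is a universality theorem: for any system of polynomial equations and inequalities, twice the number of its solutions in the box $\{0,\dots,n\}^k$ is, up to a quasi-polynomial, the size of the ball of radius $n$ in some word metric on a power of $H$. The method is to delete letters from a generating set whose balls can be counted exactly, in such a way that the elements lost from the ball record a prescribed computation.
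\end{abstract}

\maketitle

\section{Introduction}

The growth function $\beta_S(n)$ of a group with a finite symmetric generating set $S$ counts the elements of word length at most $n$. For nilpotent groups its leading term is well understood. We have $\beta_S(n)\sim\alpha n^d$, where $d$ is the Bass--Guivarc'h degree and $\alpha$ is the volume of a ball in the asymptotic cone \cite{bass,guivarch,pansu}. The next thing to ask for is an exact formula. The series $\sum\beta_S(n)x^n$ is rational precisely when $\beta_S$ is eventually a quasi-polynomial, and we then say that $S$ has \emph{rational growth}.

Every generating set of a virtually abelian group has rational growth, by a theorem of Benson \cite{benson1983}. Duchin and Shapiro proved the same for the integer Heisenberg group $H$ \cite{ds}. On the other hand, Stoll found that the five-dimensional Heisenberg group $H_5$ has one generating set with rational growth and another for which $\alpha$, and hence the series, is transcendental \cite{stoll}. So already in class two, rationality depends on the generating set, and one would like a criterion for it. Duchin and Shapiro end their paper by asking how far rational growth extends among nilpotent groups, and how the generating set controls the coefficients of the growth function.

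We show that there is no effective criterion, even for direct powers of $H$.

\begin{theorem}[Undecidability]\label{thm:undec}
There is an $m_0$ such that for each $m\ge m_0$, neither of the following problems is algorithmically solvable.
\begin{enumerate}
\item Given a finite symmetric generating set $S$ of $H^m$, decide whether its growth series is rational.
\item Given two such sets $S$ and $S'$, decide whether $\beta_S=\beta_{S'}$.
\end{enumerate}
\end{theorem}

The group here is fixed, torsion-free and nilpotent of class two, and every generator has length one. The proof also shows that the lower-order terms of a growth function can be prescribed almost at will.

\begin{theorem}[Universality]\label{thm:univ}
Let $\Omega\subset\Z\times\Z^k$ be defined by a finite Boolean combination of polynomial equations and inequalities with integer coefficients, and put
$$f(n)=\#\{x\in\{0,\dots,n\}^k : (n,x)\in\Omega\}.$$
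Then there are an integer $m$, a finite symmetric generating set $S$ of $H^m$, and a quasi-polynomial $q$ such that
$$\beta_S(n)=q(n)+2f(n)\qquad\text{for all large } n.$$
\end{theorem}

The factor $2$ cannot be dropped, since balls in a torsion-free group have odd size. Theorem~\ref{thm:univ} produces growth functions that contain the circle problem and the divisor problem, and one that is NP-hard to evaluate. These applications are in the last section, along with some open questions.

\subsection{Literature}

The table places Theorem~\ref{thm:undec} among the classical results.

\medskip
\begin{center}
\begin{tabular}{l|l}
Group & Generating sets with rational growth\\
\hline
hyperbolic & all (Cannon, Gromov, Thurston; see \cite{cannon,ds})\\
virtually abelian & all \cite{benson1983}\\
$H$ & all \cite{ds}; the standard one in \cite{benson1987,shapiro}\\
$H_5$ & some but not all \cite{stoll}\\
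$H^m$, $m$ large & \textbf{an undecidable set}
\end{tabular}
\end{center}
\medskip

The closest earlier result that we know is due to Pak and Soukup \cite{ps}. They use Hilbert's tenth problem to show that one cannot decide whether the \emph{cogrowth} sequences of two generating sets of a large unitriangular group agree modulo $2^{40}$. Cogrowth counts words rather than elements, and their theorem concerns congruences rather than the nature of a series. Irrationality results for other series attached to groups of polynomial growth include those of Bodart for cogrowth \cite{bodart} and Vandeputte for conjugacy growth \cite{vandeputte}.

Hilbert's tenth problem has also been encoded in systems of equations over $H$ \cite{dls}, and in the knapsack problem \cite{klz} and the submonoid membership problem \cite{romankov} for $H^m$. Each of these is a question about particular group elements. A growth function adds up all the elements of a ball, so a Diophantine equation can only be read from it if everything else in the ball is counted exactly. Most of our work goes into arranging this.

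From \cite{ds} we use the main theorem, the planar picture of spellings, and the method of reducing to sums of polynomials over polyhedra, which goes back to Benson \cite{benson1987}. Our product generating sets are in the spirit of Stoll's rational generating sets \cite{stoll}.

\section{Outline}

We allow the identity as a letter, so that the ball of radius $n$ consists of the elements with a spelling of length exactly $n$. Start with a generating set whose balls we can count, and declare some of its letters to be \emph{permitted}. Call an element of the ball \emph{pure} if all of its spellings of length $n$ use only permitted letters. One extra copy of $H$ turns the number $U(n)$ of pure elements into a term $-2U(n)$ in a growth function (Section~\ref{sec:machines}). It remains to make $U(n)$ count the solutions of a Diophantine system, while the underlying generating set keeps its rational growth.

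An integer $s$ is stored in a copy of $H$ as the corner of the word $a^sb^{n-s}$. Linear equations come from the isoperimetric problem: the word $a^{-1}b^pa^qb^{-1}$ is the only spelling of its value just when $p=q$. This locates the midpoint of a word. By running that word at a variable speed we obtain any linear equation (Section~\ref{sec:time}). Multiplication comes from areas of rectangles, as in the example below (Section~\ref{sec:mult}).

There is one serious obstacle. A subword of a spelling of a pure element again spells a pure element. So along with the computations we want, we must count all their fragments, and a fragment that checks only part of the system has no reason to contribute a quasi-polynomial. We therefore split the nonlinear conditions into \emph{tests}, each of which has a quasi-polynomial count when imposed alone. We then arrange that a complete computation is subject to all the tests, while a fragment is subject to at most one (Section~\ref{sec:frame}).

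\subsection{Example: two rectangles}\label{sec:example}

The geodesic spellings of $(X,Y,z)\in H$ with $0\le z\le XY$ are the monotone lattice paths across an $X\times Y$ box that have area $z$ beneath them. Place a $P\times Q$ rectangle in the lower right corner of the box and a $P_1\times Q_1$ rectangle in the upper left. Some spelling passes over the first rectangle if and only if $z\ge PQ$. Some spelling passes under the second if and only if $z\le XY-P_1Q_1$. If we forbid both events, the number of surviving values of $z$ is
$$\max(0,\;PQ+P_1Q_1-XY-1).$$
Either prohibition alone leaves a polynomial number of values. Together they test the sign of an indefinite quadratic form.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.8]
\fill[red!15] (0,.25) rectangle (4,4);
\fill[blue,opacity=.2] (3,0) rectangle (5,2);
\draw (0,0) rectangle (5,4);
\draw[very thick] (0,0)--(1,0)--(1,.5)--(2.5,.5)--(2.5,1)--(3.75,1)--(3.75,1.75)--(4.5,1.75)--(4.5,3)--(5,3)--(5,4);
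\filldraw (3,2) circle (.05) (4,.25) circle (.05);
\node at (1.6,2.9) {$P_1\times Q_1$};
\node[right] at (5,1) {$P\times Q$};
\end{tikzpicture}
\caption{The surviving elements are those all of whose spellings pass between the two marked points.}
\end{figure}

\section{Background}

\subsection{Growth of groups}

Generating sets are finite and symmetric, and we may add the identity to them without changing $\beta_S$. A \emph{quasi-polynomial} is a function that is given by a polynomial on each residue class of some modulus. An integer sequence of polynomial growth has a rational generating series if and only if it is eventually quasi-polynomial \cite{fatou}. Thus the main theorem of \cite{ds} can be stated as follows.

\begin{theorem}[Duchin--Shapiro]\label{thm:ds}
For every finite symmetric generating set $S$ of $H$, the function $\beta_S$ is eventually quasi-polynomial.
\end{theorem}

\subsection{Definable families}

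A subset of $\Z^k$ is \emph{definable} if it is definable in Presburger arithmetic, that is, by a first-order formula in addition and order. A function on a definable set is \emph{piecewise polynomial} if the set has a finite partition into definable pieces, on each of which the function is a polynomial over $\mathbb Q$. A function on $\N$ is piecewise polynomial if and only if it is eventually quasi-polynomial.

\begin{theorem}[Counting over definable families \cite{woods}]\label{thm:sum}
Let $\Theta\subset\Z^k\times\Z^l$ be definable, with finite fibers over $\Z^k$, and let $w$ be piecewise polynomial on $\Theta$. Then $u\mapsto\sum_{(u,v)\in\Theta}w(u,v)$ is piecewise polynomial.
\end{theorem}

Woods treats non-negative variables and $w=1$. The general case follows by splitting according to signs and regarding a monomial as the number of points in a box.

\subsection{The Heisenberg group}

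We write $H=\Z^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+yx'),$$
and put $a=(1,0,0)$, $b=(0,1,0)$, $c=(0,0,1)$. Then $c$ is central and $ba=abc$. A word in $a^{\pm1},b^{\pm1}$ traces a lattice path in the plane, and the \emph{height} $z$ of its value is $\int y\,dx$ along that path. We call the $y$-coordinate of a point on the path its \emph{level}. Reversing a word replaces $z$ by $xy-z$.

For $\kappa\ge0$ let
$$D_\kappa=\{sc^j : s\in\{1,a^{\pm1},b^{\pm1}\},\ |j|\le\kappa\}.$$
The letter $sc^j$ has \emph{type} $s$ and \emph{boost} $j$. The set $D_\kappa$ is preserved by the automorphisms that invert $a$, invert $b$, or exchange $a$ with $b$.

\section{Lattice path lemmas}

The first lemma is the computation underlying the standard word metric on $H$; compare \cite{shapiro,blachere}.

\begin{lemma}[Heights with prescribed letters]\label{lem:heights}
Let $x,y,i,j\ge0$, and put $u=x+i$ and $v=y+j$. The heights of the words with $u$ letters $a$, $i$ letters $a^{-1}$, $v$ letters $b$ and $j$ letters $b^{-1}$ are exactly the integers in $[xy-uv,\,uv]$. If $x\ge1$, and $y\ge1$ or $i=0$, then the only such word of height $uv$ is $a^{-i}b^va^ub^{-j}$.
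\end{lemma}

\begin{proof}
Suppose the levels of the path range from $-j_-$ to $y+j_+$. Then $j_-+j_+\le j$, so
$$z\le u(y+j_+)+ij_-\le uv-xj_-\le uv.$$
The word $a^{-i}b^va^ub^{-j}$ attains the bound, and reversal gives the minimum. Exchanging adjacent letters changes the height by at most one, so all intermediate values occur.

If $z=uv$ and $x\ge1$, then $j_-=0$, every $a$ is at level $v$, and every $a^{-1}$ is at level $0$. To reach level $v$, every $b$ must precede every $b^{-1}$. If $y\ge1$, the path does not return to level $0$ after leaving it. This determines the word.
\end{proof}

\begin{lemma}[Counting with a budget]\label{lem:budget}
Let $B_\kappa(n,k)$ be the number of elements of $H$ that have a spelling of length $n$ in $D_\kappa$ with at most $k$ letters of type $a^{\pm1}$. Then $B_\kappa$ is piecewise polynomial in $(n,k)$.
\end{lemma}

\begin{proof}
Count the elements over a point $(x,y)$ with $|x|\le k$ and $|x|+|y|\le n$. By symmetry assume $x,y\ge0$. In the notation of Lemma~\ref{lem:heights}, the available letter counts are those with
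$$x\le u\le\lfloor(k+x)/2\rfloor,\qquad y\le v,\qquad u+v\le s:=\lfloor(n+x+y)/2\rfloor.$$
Each choice gives the heights in $[xy-uv-\kappa n,\,uv+\kappa n]$. These intervals are nested, so there are $2uv-xy+1+2\kappa n$ elements, with $uv$ as large as possible. The maximum occurs when $v=s-u$ and $u$ is the available value nearest to $\lfloor s/2\rfloor$. This is a definable choice, and Theorem~\ref{thm:sum} applies.
\end{proof}

\begin{lemma}[Finding the middle]\label{lem:middle}
Let $\epsilon,\epsilon'\in\{0,1\}$, and let $p,q\ge0$ with $p+q\ge5$. The word $a^{-\epsilon}b^pa^qb^{-\epsilon'}$ is the only word of its length in $D_0$ with its value if and only if
$$(\epsilon=0\text{ or }q\le p)\quad\text{and}\quad(\epsilon'=0\text{ or }p\le q).$$
\end{lemma}

\begin{proof}
Reversing words and exchanging $a$ with $b$, we may assume $p\le q$. Then $q\ge3$, and the condition says that $\epsilon=0$ or $p=q$.

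Suppose $p=0$. If $\epsilon=1$, we can replace $a^{-1}a$ by two identity letters. If $\epsilon=0$, any other spelling is a rearrangement, and moving $b^{-1}$ changes the height.

Suppose $p\ge1$. The value of the word is $(x,y,pq)$, where $x=q-\epsilon\ge1$ and $y=p-\epsilon'\ge0$. If $\epsilon=1$ and $p<q$, take $(i,j)=(0,\epsilon'+1)$ in Lemma~\ref{lem:heights}. Then $uv=(q-1)(p+1)\ge pq$, so there is a second spelling of the same length.

In the remaining cases, any spelling of the same length has $u+v\le p+q$ and $uv\ge pq$, and it has $u\ge q$ if $\epsilon=0$. This forces $(u,v)=(q,p)$. Since either $i=\epsilon=0$ or $y\ge2$, the last statement of Lemma~\ref{lem:heights} applies.
\end{proof}

A \emph{path} for $(X,Y,z)$ is a word with $X$ letters $a$ and $Y$ letters $b$ that has height $z$. One exists exactly when $0\le z\le XY$. We write $\eta(t)$ for its level after $t$ letters.

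\begin{lemma}[Rectangles]\label{lem:rect}
Let $0\le z\le XY$, $1\le P\le X$ and $1\le Q\le Y$.
\begin{enumerate}
\item Some path for $(X,Y,z)$ has $\eta(X-P+Q)\ge Q$ if and only if $z\ge PQ$.
\item Some path for $(X,Y,z)$ has $\eta(P+Y-Q)\le Y-Q$ if and only if $z\le XY-PQ$.
\item For $0\le s\le X+Y$ and $\ell\in\Z$, the number of $z\in[0,XY]$ for which every path has $\eta(s)\le\ell$ is piecewise polynomial in $(X,Y,s,\ell)$. The same is true for the condition $\eta(s)\ge\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_j$ be the number of letters $a$ after the $j$th letter $b$. This identifies paths with partitions $X\ge\lambda_1\ge\dots\ge\lambda_Y\ge0$ of $z$, and the $j$th $b$ is in position $X-\lambda_j+j$. The condition in (1) says that $\lambda_Q\ge P$. Partitions with this property have every size from $PQ$ to $XY$ and no other. Reversal gives (2).

The first number in (3) is $0$ if $\ell<\max(0,s-X)$, and it is $XY+1$ if $\ell\ge\min(s,Y)$. Otherwise it is $(X-s+\ell+1)(\ell+1)$, by (1). Reversal gives the last statement.
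\end{proof}

\section{Machines and pure elements}\label{sec:machines}

\subsection{From purity to growth}

\begin{definition}
An \emph{alphabet} for $H^m$ is a finite set $A$ with a map $A\to H^m$ whose image is a symmetric generating set containing $1$. Let $\beta_A(n)$ be the number of elements spelled by words of length $n$ in $A$. The alphabet is \emph{tame} if $\beta_A$ is eventually quasi-polynomial.

A \emph{machine} is a tame alphabet together with an arbitrary subset of \emph{permitted} letters. For $n\ge1$, an element is \emph{$n$-pure} if it has a spelling of length $n$ and every such spelling uses only permitted letters. We write $U(n)$ for the number of $n$-pure elements.
\end{definition}

From now on, a spelling of an $n$-pure element always means one of length $n$. Each $D_\kappa$ is tame by Lemma~\ref{lem:budget}.

\begin{proposition}[A missing height]\label{prop:gap}
For every machine in $H^m$, with alphabet $A$, there is a generating set $S$ of $H^{m+1}$ such that
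$$\beta_S(n)=\beta_{D_2}(n)\,\beta_A(n)-2U(n)\qquad\text{for all } n\ge1.$$
\end{proposition}

\begin{proof}
Let $T$ be the image of $A$, and let $T_0\subset T$ consist of the elements all of whose preimages are permitted. Put
$$S=(D_2\times T)\setminus\bigl(\{ac\}\times T_0\ \cup\ \{(ac)^{-1}\}\times T_0^{-1}\bigr).$$
This set is symmetric. It contains $\{1\}\times T$, $(a,1)$ and $(b,1)$, so it generates.

In $D_2\setminus\{(ac)^{\pm1}\}$, the boosts available for the type $a$ form the set $J=\{-2,-1,0,2\}$. For $a^{-1}$ they form $-J$, and for the other types they form $[-2,2]$. Sums of $n$ elements of $J$ give every integer in $[-2n,2n]$ except $2n-1$. On the other hand, both $J+[-2,2]$ and $J+(-J)$ are all of $[-4,4]$, and adding $\pm J$ to such an interval gives an interval again. Hence every product of $n$ letters of $D_2$ can be respelled without $(ac)^{\pm1}$, except for $h_n=a^nc^{2n-1}$ and its inverse.

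So $(h,g)\in S^n$ whenever $h\in D_2^n\setminus\{h_n^{\pm1}\}$ and $g\in T^n$. The spellings of $h_n$ consist of one letter $ac$, in any position, and $n-1$ letters $ac^2$. Thus $(h_n,g)\in S^n$ if and only if $g$ is a product of $n$ elements of $T$ that are not all in $T_0$. The elements $(h_n,g)$ that are lost are therefore those with $g$ $n$-pure. The only other elements lost are their inverses.
\end{proof}

\subsection{Building machines}

We use three operations.

The \emph{product} of machines has the product alphabet, and a letter is permitted if all its components are. Ball sizes multiply, so the alphabet is tame. An element is $n$-pure if and only if all its components are, and the spellings of the components can be chosen independently.

To impose a \emph{rule} is to shrink the set of permitted letters. The alphabet does not change. In a product, a rule can relate the letters that different components have in the same position.

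The third operation makes the speed of one machine depend on others. A \emph{driver} is a machine in $H$ with alphabet $D_0$ or $D_1$ whose permitted letters all have type $a$ or $b$. It comes with an integer \emph{weight} $w\ge0$ and is declared to be \emph{active on $a$} or \emph{active on $b$}. If it is active on $b$, then its letters of type $a^{\pm1}$ are inactive and all its other letters are active. If it is active on $a$, the roles of $a$ and $b$ are exchanged.

\begin{definition}
Let $\calM$ be a machine in $H^m$ with alphabet $A$. Take drivers with weights $w_1,\dots,w_r$, where $r\ge0$, and an integer \emph{base speed} $e\ge1$. The \emph{driven machine} in $H^{r+m}$ has letters $(s_1,\dots,s_r;v)$, where $s_j$ is a letter of the $j$th driver and the \emph{block} $v$ is a word in $A$ of length
$$e+\sum_{s_j\text{ active}}w_j.$$
Such a letter is permitted if all the $s_j$ and all the letters of $v$ are. We call $\calM$ the \emph{inner} machine. For a word in the driven machine, $\varphi(t)$ denotes the total length of its first $t$ blocks.
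\end{definition}

\begin{lemma}[Driving]\label{lem:drive}
The driven alphabet is a tame alphabet. Its $n$-pure elements are the tuples $(g_1,\dots,g_r,g)$ in which each $g_j$ is $n$-pure and $g$ is $n'$-pure. Here $n'=en+\sum w_jn_j$, and $n_j$ is the number of active letters in any spelling of $g_j$. The spellings of the tuple are obtained by choosing spellings of the $g_j$ and of $g$ independently, and cutting the last of these into blocks.
\end{lemma}

\begin{proof}
The inverse of an active letter is active, so the image of the alphabet is symmetric. It contains the generating set of each factor. For an element $g_j$ in the ball of radius $n$ of the $j$th driver, let $\mu_j$ be the greatest number of active letters in a spelling of length $n$. Since $A$ has an identity letter, $(g_1,\dots,g_r,g)$ lies in the ball of radius $n$ exactly when $g$ has a spelling of length $en+\sum w_j\mu_j$. If the $j$th driver has alphabet $D_{\kappa_j}$, the size of the ball is therefore
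$$\sum_{0\le\mu_1,\dots,\mu_r\le n}\beta_A\Bigl(en+\sum_j w_j\mu_j\Bigr)\prod_j\bigl(B_{\kappa_j}(n,n-\mu_j)-B_{\kappa_j}(n,n-\mu_j-1)\bigr).$$
This is eventually quasi-polynomial, by Lemma~\ref{lem:budget} and Theorem~\ref{thm:sum}.

If $g_j$ has one permitted spelling of length $n$, then it lies over a point $(x,y)$ with $x,y\ge0$ and $x+y=n$. Every spelling of $g_j$ of length $n$ then has $x$ letters of type $a$ and $y$ of type $b$. So $n_j$ and $n'$ do not depend on the spelling, and the remaining statements follow.
\end{proof}

\section{Timetables}\label{sec:time}

\subsection{Clocks and markers}

\begin{definition}
A machine is \emph{rigid} if it has the following two properties.
\begin{itemize}
\item For every $n$, each $n$-pure element has exactly one spelling. We call these spellings the \emph{pure words}.
\item The pure words are parametrized bijectively by a definable set, in such a way that the length of the word, and for each letter $s$ the relation ``the $t$th letter is $s$'', are definable.
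\end{itemize}
\end{definition}

Products of rigid machines are rigid. Imposing a rule on a rigid machine cuts out a definable set of pure words, so it preserves rigidity.

A \emph{clock} is the machine with alphabet $D_1$ and permitted letters $ac^{-1}$ and $bc^{-1}$. Suppose that in a permitted word a letter of type $b$ is followed by one of type $a$. We can exchange them and raise one boost to $0$, so the value of the word is not pure. The other permitted words have height $-n$. This is the least possible, and each is the only spelling of its value. Thus a clock is rigid, and its pure words have the types
$$a^sb^{n-s},\qquad 0\le s\le n.$$
We call $s$ the \emph{corner}, and we say that the clock \emph{reads} $a$ in positions $t\le s$ and $b$ in positions $t>s$. If a rigid machine is driven by clocks, then $\varphi(t)$ is a definable function of $t$ and the corners. By Lemma~\ref{lem:drive}, the result is again rigid.

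Run a clock at base speed $2$ with no drivers, and permit only the blocks that read $ab$ or $bb$. This is a \emph{start marker}. Its pure words are $(ab)(bb)^{n-1}$ and $(bb)^n$. Permitting only $aa$ and $ab$ gives an \emph{end marker}, with pure words $(aa)^{n-1}(ab)$ and $(aa)^n$. In both cases we say that the marker is \emph{lit} in the block $ab$.

In a machine built from these pieces, call a letter \emph{initial} if every start marker of the machine, at any depth of driving, is lit somewhere inside that letter. Define \emph{final} letters in the same way with end markers. Blocks are never empty, and markers are rigid. So every machine in this section and the next has the following property.

\begin{itemize}
\item[($*$)] In a spelling of a pure element, an initial letter can only come first, and a final letter can only come last. Whether each occurs does not depend on the spelling.
\end{itemize}

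We call a pure element, or its spelling, \emph{complete} if both occur.

\subsection{Linear equations}

\begin{lemma}[Midpoint machine]\label{lem:mid}
There is a rigid machine, with a clock $K$ among its factors, that has the following property for $N\ge7$. If $N$ is odd, it has no complete pure word of length $N$. If $N$ is even, it has exactly one, and in that word $K$ has corner $N/2$.
\end{lemma}

\begin{proof}
Take the product of a start marker, an end marker, a clock $K$, and $D_0$ with all letters permitted. Forbid both markers to be lit in the same letter. Require the fourth component to be $a^{-1}$ if the start marker is lit, and $b^{-1}$ if the end marker is lit. Otherwise require it to be $b$ when $K$ reads $a$, and $a$ when $K$ reads $b$.

The first three components of a pure element then prescribe a word $a^{-\epsilon}b^pa^qb^{-\epsilon'}$. The element is pure exactly when this word is the only spelling of its fourth component. By Lemma~\ref{lem:middle} that is a definable condition, the cases with $p+q<5$ being finite in number. So the machine is rigid. For a complete word we have $\epsilon=\epsilon'=1$ and $p+q=N-2$, and the condition is $p=q$.
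\end{proof}

\begin{proposition}[Timetables]\label{prop:time}
Consider a finite system of affine equations with integer coefficients in unknowns $h,d_1,\dots,d_k$. There is a rigid machine whose complete pure words of length $N\ge7$ correspond bijectively to the integer solutions with
$$2h=N,\qquad 0\le d_j\le h.$$
Among its factors are clocks whose corners in these words are $h$, $d_j$ and $N-d_j$. The number of copies of $H$ used depends only on $k$ and the number of equations.
\end{proposition}

\begin{proof}
Start with a midpoint machine with clock $K$, and add clocks $L_j$ and $R_j$ for $-1\le j\le k$. Denote their corners by $d_j$ and $N-\bar d_j$. Impose the following rules.
\begin{itemize}
\item $L_j$ reads $a$ only where $K$ reads $a$, and $R_j$ reads $b$ only where $K$ reads $b$.
\item $L_0$ and $R_0$ read the same as $K$.
\item $L_{-1}$ reads $a$ exactly where the start marker is lit, and $R_{-1}$ reads $b$ exactly where the end marker is lit.
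\end{itemize}
In a complete word these rules say that $0\le d_j,\bar d_j\le h=N/2$, that $d_0=\bar d_0=h$, and that $d_{-1}=\bar d_{-1}=1$.

Given integers $w_j,\bar w_j\ge0$, we impose the equation
\begin{equation}\label{eq:balance}
\sum_jw_jd_j=\sum_j\bar w_j\bar d_j
\end{equation}
by adding one more factor. This factor is a second midpoint machine, with clock $K'$, driven at base speed $1$ by new clocks. For each $j$ there is a driver of weight $w_j$, active on $a$, which a rule requires to read the same as $L_j$. There is also a driver of weight $\bar w_j$, active on $b$, which must read the same as $R_j$. Finally we require $K'$ to read the same as $K$ throughout each block, so that the corner of $K'$ is $\varphi(h)$.

The inner word has length $N'\ge N$, and
$$\varphi(h)=h+\sum_jw_jd_j,\qquad N'-\varphi(h)=h+\sum_j\bar w_j\bar d_j.$$
By Lemma~\ref{lem:mid}, there is one complete choice for the new factor if \eqref{eq:balance} holds, and none otherwise.

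Use such factors to impose $d_j=\bar d_j$ for $1\le j\le k$. Then use one for each given equation, putting its positive coefficients on the left and its negative ones on the right. The coefficients affect only the weights.
\end{proof}

We call this machine a \emph{timetable}. We can give it clocks with corners $d$ and $N-d$ for any affine form $d$ in its unknowns, by introducing $d$ as a further unknown. We then say that $d$ is \emph{displayed}. This adds the condition $0\le d\le h$.

\section{Multiplication}\label{sec:mult}

\begin{definition}
A \emph{quadratic system} $\Sigma$ has a parameter $\nu$ and unknowns $u_1,\dots,u_k$. It consists of finitely many affine equations in $\nu,u_1,\dots,u_k$ with integer coefficients, and finitely many equations $u_iu_j=u_l$. Let $f_\Sigma(\nu)$ be its number of solutions in $\{0,\dots,\nu\}^k$. The \emph{format} of $\Sigma$ consists of $k$, the number of affine equations, and the list of triples $(i,j,l)$.
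\end{definition}

\begin{definition}
A \emph{test} in a machine is a set of letters. A pure element \emph{passes} the test if none of its spellings uses one of them.

Suppose a machine satisfies ($*$) and has tests $F_1,\dots,F_r$, and put $F_0=\emptyset$. For $\epsilon,\epsilon'\in\{0,1\}$, let $V_j^{\epsilon,\epsilon'}(N)$ count the $N$-pure elements that pass $F_j$ and whose spellings contain $\epsilon$ initial letters and $\epsilon'$ final letters. Let $V(N)$ count the complete $N$-pure elements that pass all the tests.
\end{definition}

Fix $\Lambda=10^4$.

\begin{proposition}[Counting solutions]\label{prop:arith}
For every quadratic system $\Sigma$ there is a machine $\calN$, satisfying \textup{($*$)} and equipped with tests, such that
\begin{enumerate}
\item each $V_j^{\epsilon,\epsilon'}$ is eventually quasi-polynomial;
\item $V(9\Lambda\nu)=f_\Sigma(\nu)$ for all $\nu\ge1$.
\end{enumerate}
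The number of copies of $H$ used depends only on the format of $\Sigma$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{The machine}

A \emph{gauge} is a tuple $(i,j,l,\sigma)$, where $u_iu_j=u_l$ is an equation of $\Sigma$ and $\sigma=\pm1$. To each gauge we attach five affine forms in $\nu$ and $u$:
\begin{gather*}
I=\Lambda\nu-\sigma u_i-u_j-9\sigma u_l,\qquad P=2I+9\sigma u_i+1,\qquad Q=2I+9u_j+1,\\
Y=2P+2Q-4I-8,\qquad X=9\Lambda\nu-Y.
\end{gather*}
The value of $Y$ is always even. Since $PQ-I(Y-1)=(P-2I)(Q-2I)+9I$, we have
\begin{equation}\label{eq:identity}
PQ-I(Y-1)-9\Lambda\nu=81\sigma(u_iu_j-u_l)+1.
\end{equation}
If $\nu\ge1$ and $u\in\{0,\dots,\nu\}^k$, then
\begin{equation}\label{eq:sizes}
(I,P,Q,Y,X)\ \text{ is within $100\nu$ of }\ \Lambda\nu\cdot(1,2,2,4,5)\ \text{ in each coordinate.}
\end{equation}

The \emph{main timetable} has unknowns $h,\nu,u_1,\dots,u_k$, the equation $2h=9\Lambda\nu$, and the affine equations of $\Sigma$. It displays the forms $\nu-u_1,\dots,\nu-u_k$ and $h-\nu$. For each gauge it also displays $X-I$ and $Y+P-Q$. By \eqref{eq:sizes} the last two forms are close to $4\Lambda\nu$, so they lie in $[0,h]$. Thus the complete pure words of length $N=9\Lambda\nu$ correspond to the solutions in $\{0,\dots,\nu\}^k$ of the affine equations of $\Sigma$.

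Each gauge has its own \emph{inner timetable}, with unknowns $h',\nu',u'_1,\dots,u'_k$. Write $I',P',Q',Y',X'$ for the five forms evaluated at $(\nu',u')$. The inner timetable has the equation $2h'=9\Lambda\nu'+Y'$, and it displays
$$2\nu',\quad 2u'_1,\ \dots,\ 2u'_k,\quad X'-I'+2,\quad 2Y'+P'-2Q'+1.$$
If $\nu'\ge1$ and $u'\in\{0,\dots,\nu'\}^k$, then $h'$ is an integer close to $6.5\Lambda\nu'$, and the last two forms are close to $4\Lambda\nu'$ and $6\Lambda\nu'$. All the errors are less than $10^3\nu'$. So each such $(\nu',u')$ gives a complete pure word.

Drive the inner timetable at base speed $1$ by a single driver of weight $1$, active on $b$. This driver has alphabet $D_0$ and permitted letters $a$ and $b$. Its $N$-pure elements are the $(X^\circ,Y^\circ,z)$ with $X^\circ,Y^\circ\ge0$, $X^\circ+Y^\circ=N$ and $0\le z\le X^\circ Y^\circ$, and their spellings are the paths of Lemma~\ref{lem:rect}. For a given path we have
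$$\varphi(t)=t+\eta(t),$$
and the inner word has length $N'=N+Y^\circ$.

Let $\calN$ be the product of the main timetable and these driven machines, one for each gauge. By Lemma~\ref{lem:drive}, an $N$-pure element of $\calN$ consists of a main pure word of length $N$ and, for each gauge, a triple $(X^\circ,Y^\circ,z)$ and an inner pure word of length $N+Y^\circ$. Its spellings correspond to the choices of one path for each gauge.

\subsection{The tests}

Choose a clock of the main timetable with corner $s$, and a clock of an inner timetable with corner $s'$. Consider the letters in which the first clock reads $a$ and the second reads $b$ somewhere in the block. A pure element passes this test exactly when $\varphi(s)\le s'$ for every path. With $a$ and $b$ exchanged, we get a test that is passed exactly when $\varphi(s)\ge s'$ for every path.

We name these tests by their inequalities, and we name clocks by their corners in complete words. Each gauge gets the following tests:
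\begin{itemize}
\item[(T1)] $\varphi(h+\nu)\le h'$;
\item[(T2)] $\varphi(d)\ge d'$ and $\varphi(N-d)\ge N'-2d'$, for each pair $(d,d')$ among $(\nu,\nu')$, $(u_1,u'_1),\dots,(u_k,u'_k)$;
\item[(T3)] $\varphi(X-P+Q)\le X'-P'+2Q'-1$;
\item[(T4)] $\varphi(X-I)\ge X'-I'+2$.
\end{itemize}
The required clocks are present, because $h+\nu=N-(h-\nu)$ and
$$X-P+Q=N-(Y+P-Q),\qquad X'-P'+2Q'-1=N'-(2Y'+P'-2Q'+1).$$

\begin{proof}[Proof of Proposition~\ref{prop:arith}(1)]
The timetables are rigid. So the data of a pure element other than the heights $z$, whether or not the element is complete, range over a definable set with finitely many points for each $N$. The corners of the clocks and the numbers $\epsilon,\epsilon'$ are definable functions on this set.

A single test involves only one gauge. By Lemma~\ref{lem:rect}(3), the number of heights for that gauge that pass it is piecewise polynomial. Every other gauge has $X^\circ Y^\circ+1$ heights. Now apply Theorem~\ref{thm:sum}.
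\end{proof}

\subsection{Passing all the tests}

\begin{lemma}[Reading a gauge]\label{lem:gauge}
Fix a complete main word of length $N=9\Lambda\nu$, corresponding to $u\in\{0,\dots,\nu\}^k$, and fix a gauge $(i,j,l,\sigma)$. The number of complete $N$-pure elements of its driven machine that pass \textup{(T1)--(T4)} is
$$\max\bigl(0,\ 81\sigma(u_iu_j-u_l)+1\bigr).$$
\end{lemma}

\begin{proof}
Take a complete element. Both $N=2h$ and $N'=2h'$ are even, so $X^\circ$ and $Y^\circ$ are even. Test (T1) says that every path has $\eta(h+\nu)\le Y^\circ/2-\nu$. Any path has $\eta(h+\nu)\ge\max(0,h+\nu-X^\circ)$, so passing (T1) requires $Y^\circ\ge2\nu$ and $X^\circ\ge4\nu$. Given these inequalities, Lemma~\ref{lem:rect}(1) shows that (T1) is equivalent to
\begin{equation}\label{eq:coarse}
z<(X^\circ/2-2\nu+1)(Y^\circ/2-\nu+1).
\end{equation}

The right side of \eqref{eq:coarse} is at most $(X^\circ-\nu)(Y^\circ-\nu)$. So if (T1) is passed, some path of height $z$ begins with $a^\nu$ and ends with $b^\nu$. For this path and $0\le d\le\nu$ we have $\varphi(d)=d$ and $\varphi(N-d)=N'-2d$. The tests (T2) now give $d\ge d'$ and $d'\ge d$. Hence $(\nu',u')=(\nu,u)$. This determines the inner word, and it gives $Y^\circ=N'-N=Y$ and $X^\circ=X$.

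Conversely, this inner word exists. With it, the tests (T2) are passed for every $z$, since the increments of $\varphi$ are $1$ or $2$. It remains to count the heights $z$ that pass the other tests.

Test (T3) says that every path has $\eta(X-P+Q)<Q$. By Lemma~\ref{lem:rect}(1), this means $z<PQ$. Test (T4) says that every path has $\eta(X-I)>1$. By Lemma~\ref{lem:rect}(2), applied to an $(X-I-1)\times(Y-1)$ rectangle, this means
$$z>XY-(X-I-1)(Y-1)=N+I(Y-1)-1.$$
Both rectangles fit in the box by \eqref{eq:sizes}. So (T3) and (T4) together say that
$$N+I(Y-1)\le z\le PQ-1.$$
These heights are positive. They also satisfy \eqref{eq:coarse}, because
$$PQ\le(2\Lambda+100)^2\nu^2<(2.5\Lambda-52)(2\Lambda-51)\nu^2.$$
By \eqref{eq:identity}, their number is as stated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arith}(2)]
Once the main word is fixed, the gauges are independent. For the two gauges belonging to the equation $u_iu_j=u_l$, the product of the numbers in Lemma~\ref{lem:gauge} is $1$ if the equation holds and $0$ otherwise. Summing over the complete main words gives $f_\Sigma(\nu)$.
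\end{proof}

The statement about the format follows from Proposition~\ref{prop:time}.

\section{Switching the tests on}\label{sec:frame}

We cannot simply forbid the letters in the tests, because we have no control over the number of incomplete elements that pass all of them. Instead, the $j$th test will apply only in the presence of a token numbered $j$.

\begin{lemma}[Tokens]\label{lem:tokens}
For each $r$ there is a machine in $H$, together with an assignment to each letter of a set of \emph{tokens} in $\{1,\dots,r\}$, that has the following properties.
\begin{enumerate}
\item Each permitted letter is an \emph{$a$-letter} or a \emph{$b$-letter}. Every $N$-pure element $g$ has an index $s\in\{0,\dots,N\}$, and each of its spellings consists of $s$ $a$-letters followed by $N-s$ $b$-letters.
\item Let $\tau(g)$ be the set of tokens that occur in spellings of $g$. For every $j\in\tau(g)$ and every position $t$, some spelling of $g$ carries the token $j$ in position $t$.
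\item There are $r+1$ pure elements with $s=0$. One has $\tau=\emptyset$, and for each $j$ one has $\tau=\{j\}$.
\item For each $s\ge1$ there are $2r+2$ pure elements. Of these, $r+1$ have $\tau=\emptyset$, for each $j$ one has $\tau=\{j\}$, and the last has $\tau=\{1,\dots,r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta=12(r+1)$, and choose distinct integers $\delta_1,\dots,\delta_r$ strictly between $\Delta/3$ and $\Delta/2$. Let $M=\Delta+1$ and $\hat b=b^M$, so that $\hat ba=a\hat bc^M$. Call an integer \emph{bad} if it lies in $(2\Delta/3,\,2\Delta+1]$ and is not $\Delta$.

The $b$-letters are the $\hat bc^\delta$ where $\delta$ is $0$, some $\delta_j$, or bad. The $a$-letters are the $ac^\delta$ where $\delta$ is $0$, some $\delta_j$, some $\Delta-\delta_j$, $\Delta$, or bad. The alphabet consists of these letters, their inverses, and $1,b^{\pm1}$. It is tame by Theorem~\ref{thm:ds}. The permitted letters are the $a$-letters and $b$-letters whose boost $\delta$ is not bad. A permitted letter with boost $\delta_j$ carries the token $j$, and $ac^\Delta$ carries every token. No other letter carries a token.

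The function $x+y/M$ equals $1$ on the $a$-letters and $b$-letters, and is smaller on all other letters. So if an element has a permitted spelling of length $N$ with $s$ $a$-letters, then all its spellings of length $N$ have $s$ $a$-letters and $N-s$ $b$-letters. The height $z$ is the sum of the boosts, plus $M$ times the number of pairs in which a $b$-letter precedes an $a$-letter.

Take a spelling of a pure element. If a $b$-letter were followed by an $a$-letter, we could exchange them and add $M$ to one boost, which would become bad. If two nonzero boosts had a sum other than $\Delta$, we could move that sum onto one of the two letters, and it would be bad. Three nonzero boosts cannot sum to $\Delta$ in pairs, since $\Delta/2$ is not a boost. It follows that
$$z\in\{0,\delta_1,\dots,\delta_r\},\qquad\text{or else}\qquad s\ge1\ \text{ and }\ z\in\{\Delta-\delta_1,\dots,\Delta-\delta_r,\Delta\}.$$

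Conversely, take one of these elements. Since $z<M$, the letters of any spelling are in order and their boosts sum to $z$. Every nonzero boost exceeds $\Delta/3$. So if $z<\Delta$, then $z<2\Delta/3$ and at most one boost is nonzero. If $z=\Delta$, the nonzero boosts are either $\Delta$ alone or a pair $\delta_j,\Delta-\delta_j$. No bad boost occurs, so the element is pure.

If $z=0$ or $z=\Delta-\delta_j$, no token occurs. If $z=\delta_j$, only the token $j$ occurs, and it can be put anywhere. If $z=\Delta$, we can put the token $j$ in a position $t\le s$ by using $ac^\Delta$ there. We can put it in a position $t>s$ by using $\hat bc^{\delta_j}$ there and $ac^{\Delta-\delta_j}$ in the first position.
\end{proof}

\begin{proposition}[Framing]\label{prop:frame}
Let $\calN$ be a machine in $H^m$ that satisfies \textup{($*$)} and has tests $F_1,\dots,F_r$. There is a machine in $H^{m+2}$ for which
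$$U(N)=V(N)+\sum_{j=0}^r\ \sum_{\epsilon,\epsilon'}\gamma_j^{\epsilon,\epsilon'}\,V_j^{\epsilon,\epsilon'}(N)\qquad\text{for all } N\ge1.$$
The integers $\gamma_j^{\epsilon,\epsilon'}$ depend only on $r$. The new alphabet depends only on $r$ and the alphabet of $\calN$.
\end{proposition}

\begin{proof}
Take the product of $\calN$, the machine of Lemma~\ref{lem:tokens}, and the mirror image of that machine. The mirror image is obtained by transferring the roles of all letters to their inverses. This reverses spellings, so its $a$-letters come last. Impose these rules.
\begin{itemize}
\item The second component is an $a$-letter exactly when the first is initial.
\item The third component is an $a$-letter exactly when the first is final.
\item For each $j$, if the second and third components both carry the token $j$, then the first is not in $F_j$.
\end{itemize}
Let $g$ be $N$-pure in $\calN$, with $\epsilon$ initial letters and $\epsilon'$ final letters. Spellings of the three components are independent. So by ($*$) and Lemma~\ref{lem:tokens}(1,2), a triple $(g,g_1,g_2)$ is pure if and only if $g_1$ and $g_2$ are pure of indices $\epsilon$ and $\epsilon'$, and $g$ passes $F_j$ for every $j\in\tau(g_1)\cap\tau(g_2)$.

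Now sum over the pairs $(g_1,g_2)$. By Lemma~\ref{lem:tokens}(3,4), the intersection has at most one element, and the pair contributes some $V_j^{\epsilon,\epsilon'}(N)$, with one exception. The exception has $\epsilon=\epsilon'=1$, and both $g_1$ and $g_2$ are the last element listed in (4). It contributes $V(N)$.
\end{proof}

\section{The growth series}

\begin{theorem}[Realization of quadratic systems]\label{thm:real}
From a quadratic system $\Sigma$ and an integer $C\ge1$, one can compute an integer $m$, depending only on the format of $\Sigma$, and two generating sets $S,S'$ of $H^m$ with the following property. The function $\beta_{S'}$ is eventually quasi-polynomial, and
$$\beta_S(n)=\beta_{S'}(n)-2f_\Sigma(Cn)\qquad\text{for all } n\ge1.$$
\end{theorem}

\begin{proof}
Let $\calN$ and $F_1,\dots,F_r$ be as in Proposition~\ref{prop:arith}. Add a factor with alphabet $D_0$ and permitted letters $a^{\pm1}$. Its only $N$-pure elements are $a^N$ and $a^{-N}$, because a cancelling pair can be replaced by identity letters. Let $F_\pm$ be the test consisting of the letters whose new component is $a^{\pm1}$. Consider the two lists of tests
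$$(F_1,\dots,F_r,F_+,F_+)\qquad\text{and}\qquad(F_1,\dots,F_r,F_+,F_-).$$
They have the same functions $V_j^{\epsilon,\epsilon'}$, and these are eventually quasi-polynomial. For the first list $V(9\Lambda\nu)=f_\Sigma(\nu)$, and for the second $V=0$.

Apply Proposition~\ref{prop:frame} to each list. Then run each resulting machine at base speed $9\Lambda C$ with no drivers, which replaces $U(n)$ by $U(9\Lambda Cn)$. We obtain two machines with the same alphabet. Their numbers of pure elements are $q_0(n)+f_\Sigma(Cn)$ and $q_0(n)$, for a single eventually quasi-polynomial function $q_0$. Proposition~\ref{prop:gap} gives $S$ and $S'$. Every step is an explicit finite construction.
\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat}, there is an integer polynomial $\Phi$ such that
$$W=\{e\in\N : \Phi(e,x)=0\text{ for some }x\in\N^k\}$$
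is recursively enumerable but not computable. Move the negative terms of $\Phi$ to the other side of the equation, and introduce an unknown for each intermediate sum and product. This expresses $\Phi(u_1,x)=0$ as a quadratic system. Add the equation $u_1=e$. Also add $v\cdot v=v'$ and $v'=\nu$, where $v,v'$ are new unknowns. Call the result $\Sigma_e$. Its format does not depend on $e$.

Theorem~\ref{thm:real}, with $C=1$, now gives generating sets $S_e,S'_e$ of a fixed group $H^{m_0}$, computable from $e$. If $e\notin W$, then $f_{\Sigma_e}=0$. So $\beta_{S_e}=\beta_{S'_e}$, and $S_e$ has rational growth.

If $e\in W$, then $f_{\Sigma_e}(n)$ is positive for all large squares $n$ and vanishes for all other $n$ that are not squares. In particular $\beta_{S_e}\neq\beta_{S'_e}$. A sequence that satisfies a linear recurrence and has arbitrarily long runs of zeros is eventually zero. So the generating series of $f_{\Sigma_e}$ is not rational, and neither is the growth series of $S_e$.

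This proves the theorem for $m=m_0$. For larger $m$, adjoin the standard generators of the additional factors. This multiplies the growth series by a fixed nonzero rational function.
\end{proof}

\subsection{Universality}

\begin{lemma}[Normal form]\label{lem:normal}
For $f$ as in Theorem~\ref{thm:univ}, there are a quadratic system $\Sigma$ and an integer $C$ such that $f_\Sigma(Cn)=f(n)$ for all large $n$.
\end{lemma}

\begin{proof}
Membership of $(n,x)$ in $\Omega$ is decided by a fixed sequence of additions, multiplications and comparisons of non-negative integers. The outcome of comparing $\xi$ with $\xi'$ is recorded by the unique pair $\theta\in\{0,1\}$, $\rho\ge0$ with
$$\xi+(1-\theta)(\rho+1)=\xi'+\theta\rho.$$
Boolean operations on such outcomes are polynomial. So membership is expressed by finitely many equations of the forms $\xi+\xi'=\xi''$, $\xi\xi'=\xi''$ and $\xi=\text{constant}$, in $n$, $x$ and some auxiliary non-negative integers. When a solution exists, the auxiliary integers are unique and are bounded by a fixed power of $n$.

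To make the unknowns small, put $B=\lfloor\sqrt n\rfloor$. Choose $C\ge3$ so that all these quantities are less than $B^C$ for large $n$. The system $\Sigma$ has the unknowns $n$, $x$ and $B$, subject to
$$\nu=Cn,\qquad x_i\le n,\qquad B^2\le n\le B^2+2B.$$
It also has unknowns for the $C$ digits in base $B$ of every quantity above, each at most $B-1$. The numbers $n$ and $x_i$ are tied to their digits by their expansions, which have three terms. A constant has a single digit when $n$ is large. Each addition or multiplication is replaced by the usual column equations
$$\text{column sum}+\text{incoming carry}=\text{digit}+B\cdot\text{outgoing carry},$$
with the first and last carries equal to zero.

Finally, we introduce an unknown for each product that appears and a slack unknown for each inequality. All the unknowns are determined by $(n,x)$. The carries are at most $C(B-1)$, so for large $n$ every unknown is at most $Cn=\nu$.
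\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Apply Lemma~\ref{lem:normal} and Theorem~\ref{thm:real} to the complement of $\Omega$, whose counting function is $(n+1)^k-f(n)$. For large $n$ we get
$$\beta_S(n)=\beta_{S'}(n)-2(n+1)^k+2f(n).\qedhere$$
\end{proof}

\section{Applications, remarks, and questions}

\subsection{Lower-order terms}

\begin{corollary}
Each of the following functions is eventually equal to $\frac12(\beta_S-q)$, for some generating set $S$ of a power of $H$ and some quasi-polynomial $q$:
\begin{itemize}
\item the indicator function of the perfect squares;
\item $\lfloor n^\theta\rfloor$, for any rational $\theta$ with $0<\theta<1$;
\item $\#\{(x,y)\in\N^2 : x^2+y^2\le n\}=\frac\pi4n+O(\sqrt n)$;
\item $\#\{(x,y) : x,y\ge1,\ xy\le n\}=n\log n+O(n)$.
\end{itemize}
\end{corollary}

These are all instances of Theorem~\ref{thm:univ}. In each of them the leading coefficient of $\beta_S$ is rational and the growth series is not, so Stoll's volume criterion cannot detect the failure of rationality. In the first example, $\beta_S$ is eventually within $2$ of a quasi-polynomial, and the growth series is a rational function plus the theta series $\sum_{j\in\Z}x^{j^2}$.

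\subsection{Complexity and provability}

When the growth series is rational, $\beta_S(n)$ can be computed in time polynomial in the number of digits of $n$. In general no such formula should be expected.

\begin{corollary}
There is a fixed generating set $S$ of a power of $H$ for which computing $\beta_S(n)$, with $n$ given in binary, is NP-hard.
\end{corollary}

\begin{proof}
Manders and Adleman proved that it is NP-complete to decide whether $Ax^2+By=C$ has a solution in natural numbers \cite{ma}. If there is a solution, then there is one with $x,y\le C$. Encode $(A,B,C)$ as a single integer $n\ge A,B,C$, using Cantor's pairing polynomial twice. Let $f(n)$ count the tuples $(A,B,C,x,y)\in\{0,\dots,n\}^5$ that satisfy the equation and for which $(A,B,C)$ has code $n$. With $S$ and $q$ from Theorem~\ref{thm:univ} and $n$ large, the equation is solvable if and only if $\beta_S(n)\ne q(n)$.
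\end{proof}

The proof of Theorem~\ref{thm:undec} shows that the generating sets of $H^{m_0}$ with rational growth do not form a recursively enumerable set. So for any sound, recursively axiomatized theory, some generating set has rational growth although the theory does not prove it.

By Carlson's theorem \cite{carlson}, the growth series of an infinite nilpotent group is either rational or has the unit circle as a natural boundary. Theorem~\ref{thm:undec}(1) therefore also holds with ``algebraic'' or ``D-finite'' in place of ``rational''.

\subsection{Open questions}

We have made no attempt to keep $m_0$ small. For $m=1$, problem (1) of Theorem~\ref{thm:undec} is trivial by Theorem~\ref{thm:ds}.

\begin{question}
Is rational growth decidable for generating sets of $H\times H$? Is it decidable for $H_5$, or more generally when the commutator subgroup is cyclic?
\end{question}

Rationality asserts the existence of a recurrence that holds for all $n$, so it is a $\Sigma^0_2$ property of the generating set. We have shown that it is $\Pi^0_1$-hard.

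\begin{question}
Is rational growth in $H^m$ a $\Sigma^0_2$-complete property for large $m$? Among the generating sets with rational growth, is the period of $\beta_S$ bounded by a computable function of $S$?
\end{question}

\end{document}
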